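\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of Brock's symmetry theorem]
{A short proof of Brock's symmetry theorem for overdetermined
elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a positive weak solution of
$-\operatorname{div}(g(|\nabla u|)\nabla u/|\nabla u|)=f(|x|,u)$ in a bounded
domain $\Omega\subset\R^N$, with $u=0$ and $|\nabla u|=\lambda(|x|)$ on
$\partial\Omega$ in a weak sense. Here $g$ is increasing, $f$ is continuous in
$u$ and nonincreasing in $|x|$, and $\lambda$ is positive and nondecreasing.
Brock proved by continuous Steiner symmetrization that $\Omega$ is a ball and
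that $u$ is locally radial. We give a short, self-contained proof which uses no
rearrangement. The minimum of $u$ over the segment joining a point to its mirror
image is a supersolution, and we test this supersolution with its own translate.

\medskip
\noindent\textsl{Key words:} overdetermined problem, degenerate ellipticity,
local symmetry, supersolution

\noindent\textsl{2020 Mathematics Subject Classification:} 35N25, 35B06, 35J62,
35J70
\end{abstract}

\maketitle

\section{Introduction}

The model for all the results discussed here is Serrin's theorem \cite{Se},
which we recall in the semilinear case.

\begin{theoremA}
Suppose that $f\in C^1(\R)$, that $\Omega$ is a bounded $C^2$ domain, and that
$u\in C^2(\overline\Omega)$ is a positive solution of $-\Delta u=f(u)$ in
$\Omega$ with $u=0$ and $|\nabla u|$ constant on $\partial\Omega$. Then $\Omega$
is a ball and $u$ is radial.
\end{theoremA}

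Serrin's argument moves a reflecting plane across the domain and relies on the
strong maximum principle. That principle may be lost when the operator
degenerates or $f$ is not Lipschitz. The $P$-function method of Weinberger
\cite{We} extends to degenerate operators \cite{GaLe}, \cite{FaKa}, but it is
tied to special right-hand sides. Local versions of the moving plane method were
developed in \cite{DFM}. Brock \cite{Br16} treated general degenerate operators,
continuous nonlinearities and arbitrary bounded domains by means of continuous
Steiner symmetrization. His proof rests on the theory built in \cite{Br95},
\cite{Br00}: the construction of the symmetrization, its rearrangement
inequalities, a criterion for local symmetry in terms of the derivative of the
energy, and a structure theorem for locally symmetric functions. For equations
independent of $x$, Cao, Wei and Zhan \cite{CWZ} streamlined the truncation at
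the boundary and obtained further results, among them the case of vanishing
Neumann data. They too take this theory as given, and the same symmetrization is
the tool of the recent papers \cite{Ya}, \cite{ZZ}.

Our purpose is to prove Brock's theorem without that theory. Beyond calculus and
Lebesgue integration we need only Rademacher's theorem and Sard's theorem in one
variable. We write $x=(x_1,x')\in\R^N$, and $B_r(y)$ is the open ball with
centre $y$ and radius $r$.

\begin{theorem}[{\cite[Theorem 1]{Br16}}]\label{main}
Let $f:[0,\infty)^2\to\R$ be bounded and measurable, nonincreasing in the first
variable and continuous in the second. Let $g\in C([0,\infty))$ be strictly
increasing with $g(0)=0$, and let $\lambda\in C([0,\infty))$ be positive and
nondecreasing. Suppose that $\Omega\subset\R^N$ is a bounded domain and that
$u\in C^1(\Omega)\cap C(\overline\Omega)$ is a weak solution of
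\begin{equation}\label{eq}
-\operatorname{div}\Big(g(|\nabla u|)\frac{\nabla u}{|\nabla u|}\Big)=f(|x|,u),
\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Suppose also that for each $\varepsilon>0$ there is an open set
$U\supset\partial\Omega$ with
\begin{equation}\label{bc}
\big||\nabla u(x)|-\lambda(|x|)\big|<\varepsilon\qquad(x\in U\cap\Omega).
\end{equation}
Then $\Omega$ is a ball. Moreover, $\Omega$ is the disjoint union of a set $S$
on which $\nabla u=0$ and of at most countably many annuli
\[
C_k=\{x:\ r_k<|x-y^k|<R_k\},\qquad 0\le r_k<R_k,\quad y^k\in\Omega .
\]
In $C_k$ the function $u$ depends only on $\rho=|x-y^k|$, and
$\partial u/\partial\rho<0$. Finally, $u(x)\ge u(y)$ whenever
$|x-y^k|\le|y-y^k|=r_k$.
\end{theorem}

\begin{remark}
{\bf (a)} Put $A(p)=g(|p|)p/|p|$, $A(0)=0$, and
\[
L(v,\varphi):=\int\big(A(\nabla v)\cdot\nabla\varphi-f(|x|,v)\varphi\big)\,dx .
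\]
The equation in \eqref{eq} means that $L(u,\varphi)=0$ for every Lipschitz
function $\varphi$ with compact support in $\Omega$.

\noindent{\bf (b)} In \cite{Br16} it is assumed in addition that
$g\in C^1((0,\infty))$ with $g'>0$, and that the continuity of $f(r,\cdot)$ is
uniform in $r$. We do not use these two assumptions.
\end{remark}

The idea of the proof is as follows. Fix a hyperplane, and let $w(x)$ be the
minimum of $u$ over the segment from $x$ to its mirror image. Then $w$ is a
supersolution which decreases away from the hyperplane. Testing with
$-\partial_1w\ge0$ bounds its failure to be a solution by a flux through the
hyperplane. That flux is the same for $w$ as for $u$, and $u$ is a solution.
Hence $w$ solves the equation wherever it is strictly decreasing, and so it has
no corner there. This forces the gradients of $u$ at the two ends of a chord of
a level set to be mirror images of each other. The rest is elementary geometry.

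Several ingredients are borrowed. The property of chords just described
(Lemma~\ref{chord}) is Brock's local symmetry in every direction, and the passage
from it to annuli is \cite[Theorem 6.1]{Br00}; we prove both here. Cutting off
small values of $u$, and the role of the function $P$ below, follow
\cite{Br16}. That a minimum of supersolutions is a supersolution is classical
\cite{HKM}, and envelopes of solutions are used in this spirit in the study of
convexity \cite{ALL}. Identity \eqref{noether} is a Pohozaev--Pucci--Serrin
identity for translations; see \cite{DMS} for $C^1$ solutions. Fluxes through
hyperplanes appear in \cite{Gui} and in the balancing formula of \cite{KKS}.
What I have not found in the literature is the function $w$ as a tool for
symmetry, and the comparison of its flux with that of $u$.

Section 2 introduces $w$ and establishes its two main properties. Section 3
contains the flux comparison and the proof of Theorem~\ref{main}.

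\section{The symmetric decreasing minorant}

From now on $u$ is as in Theorem~\ref{main}, extended by zero outside $\Omega$.
By \eqref{bc}, $\nabla u$ is bounded in $\Omega$, so $u$ is Lipschitz on $\R^N$.
Since $u$ has a positive lower bound on the compact set
$\overline\Omega\setminus U\subset\Omega$, we also have
\begin{equation}\label{bc2}
\lim_{\varepsilon\to0}\ \sup\Big\{\big||\nabla u(x)|-\lambda(|x|)\big|:\
0<u(x)\le\varepsilon\Big\}=0 .
\end{equation}
The function $G(p):=\int_0^{|p|}g(s)\,ds$ is $C^1$ and strictly convex on
$\R^N$, with gradient $A$. In particular
\begin{equation}\label{mono}
(A(p)-A(q))\cdot(p-q)>0\qquad(p\ne q).
\end{equation}

\begin{definition}
Fix $\mu\ge0$. Let $e_1=(1,0,\dots,0)$, $H=\{x_1>\mu\}$ and
$\sigma x=(2\mu-x_1,x')$. For $x\in\overline H$ let $I(x)$ be the closed segment
joining $\sigma x$ to $x$. We set
\[
w(x):=\min_{I(x)}u,\qquad D:=\{x\in H:\ w(x)>0\}.
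\]
\end{definition}

\begin{remark}\label{elem}
The following facts are immediate.

\noindent{\bf 1.} $0\le w\le u$ in $H$, $w=u$ on $\partial H$, and $w$ is
nonincreasing in $x_1$.

\noindent{\bf 2.} $w(x)=\min_{|s|\le1}u(\mu+s(x_1-\mu),x')$, so $w$ is
Lipschitz and $D$ is open. If $x\in D$, then $I(x)\subset\Omega$.

\noindent{\bf 3.} Because $\mu\ge0$, we have $|z|\le|x|$ for all $z\in I(x)$,
and $|x|$ increases with $x_1$ in $H$.
\end{remark}

\begin{lemma}\label{super}
{\rm (i)} If $w$ is differentiable at $x\in D$, and $z\in I(x)$ satisfies
$u(z)=w(x)$, then
$\nabla w(x)=(-|\partial_1u(z)|,\nabla_{x'}u(z))$.

\noindent{\rm (ii)} $L(w,\varphi)\ge0$ for every Lipschitz function
$\varphi\ge0$ with compact support in $D$.
\end{lemma}

\begin{proof}
The open sets $D_\ell=D\cap\{\ell/2<x_1-\mu<\ell\}$, $\ell>0$, cover $D$. By a
partition of unity it suffices to work in one of them. Consider the isometries
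\[
Tx=x-se_1\quad\text{and}\quad Tx=\sigma x+se_1,\qquad 0\le s\le\ell .
\]
We identify this family with two copies of $[0,\ell]$ and write $dT$ for
Lebesgue measure on it. For $x\in D_\ell$ the length of $I(x)$ lies between
$\ell$ and $2\ell$, so the points $Tx$ fill exactly $I(x)$. Hence the functions
$u_T:=u\circ T$ are $C^1$ in $D_\ell$, and $w=\min_Tu_T$ there. If $w$ is
differentiable at $x$ and $u_T(x)=w(x)$, then $u_T-w$ has a minimum at $x$, so
\begin{equation}\label{touch}
\nabla w(x)=\nabla u_T(x)=(\pm\partial_1u(Tx),\nabla_{x'}u(Tx)).
\end{equation}
Since $\partial_1w\le0$, this proves (i).

In $D_\ell$ we have, weakly,
$-\operatorname{div}A(\nabla u_T)=f(|Tx|,u_T)\ge f(|x|,u_T)$, by
Remark~\ref{elem}. For $\beta>0$ define the probability densities
\[
\pi_T(x):=e^{-\beta u_T(x)}\Big/\int e^{-\beta u_{T'}(x)}\,dT' .
\]
Then $\nabla\pi_T=-\beta\pi_T\int(\nabla u_T-\nabla u_{T'})\pi_{T'}\,dT'$.
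Symmetrizing in $T,T'$ and using \eqref{mono}, we find
\begin{multline*}
\int A(\nabla u_T)\cdot\nabla\pi_T\,dT\\
=-\frac\beta2\iint\big(A(\nabla u_T)-A(\nabla u_{T'})\big)\cdot
(\nabla u_T-\nabla u_{T'})\,\pi_T\pi_{T'}\,dT\,dT'\le0 .
\end{multline*}
So for $\varphi\ge0$ with compact support in $D_\ell$,
\[
0\le\int L(u_T,\pi_T\varphi)\,dT\le
\iint\big(A(\nabla u_T)\cdot\nabla\varphi-f(|x|,u_T)\varphi\big)\pi_T\,dT\,dx .
\]
As $\beta\to\infty$, the measures $\pi_T(x)\,dT$ concentrate on the set of those
$T$ with $u_T(x)=w(x)$. The expression in brackets is bounded and continuous in
$T$. By \eqref{touch}, for a.e.\ $x$ it equals
$A(\nabla w)\cdot\nabla\varphi-f(|x|,w)\varphi$ on that set. Dominated
convergence gives (ii).
\end{proof}

The second property takes care of the dependence of $f$ and $\lambda$ on $|x|$.

\begin{lemma}\label{weight}
Let $\Phi(x,c)$, $x\in H$, $c\ge0$, be measurable, bounded on bounded sets,
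continuous in $c$ and nonincreasing in $x_1$. Then
\[
\int_H\Phi(x,w)\,\partial_1w\,dx\le\int_H\Phi(x,u)\,\partial_1u\,dx .
\]
\end{lemma}

\begin{proof}
Put $K(x,y)=\int_{w(y)}^{u(y)}\Phi(x,c)\,dc$. Since $w\le u$, we have
$K(x,x+he_1)\ge K(x+he_1,x+he_1)$ for $h>0$. Therefore
\[
\int_H\frac{K(x,x+he_1)-K(x,x)}h\,dx\ge
-\frac1h\int_{\{\mu<x_1<\mu+h\}}K(x,x)\,dx .
\]
Let $h\downarrow0$. The right side tends to $0$, because $u-w=O(h)$ in the slab.
The left side tends to
$\int_H(\Phi(x,u)\partial_1u-\Phi(x,w)\partial_1w)\,dx$ by dominated
convergence.
\end{proof}

\section{Local symmetry of the solution}

We test both $u$ and $w$ with their translates. Write $v_h(x)=v(x-he_1)$ and
\[
J(v,\psi):=\int\Big(G(\nabla v)\,\partial_1\psi
-\big(A(\nabla v)\cdot\nabla\psi-f(|x|,v)\psi\big)\partial_1v\Big)\,dx .
\]

\begin{lemma}\label{transl}
Let $v=u$ or $v=w$, and let $\psi\ge0$ be Lipschitz with compact support in
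$\Omega$ or in $D$, respectively. Then, as $h\to0$ from either side,
\begin{equation}\label{conv}
L\big(v,\psi(v_h-v)\big)\le hJ(v,\psi)+o(h).
\end{equation}
In particular,
\begin{equation}\label{noether}
J(u,\psi)=0 .
\end{equation}
\end{lemma}

\begin{proof}
By convexity,
$A(\nabla v)\cdot(\nabla v_h-\nabla v)\le G(\nabla v_h)-G(\nabla v)$. After a
change of variables, the left side of \eqref{conv} is thus at most
\[
\int G(\nabla v)(\psi_{-h}-\psi)\,dx
+\int\big(A(\nabla v)\cdot\nabla\psi-f(|x|,v)\psi\big)(v_h-v)\,dx .
\]
This equals $hJ(v,\psi)+o(h)$ by dominated convergence. For $v=u$ the left side
of \eqref{conv} vanishes, and the two signs of $h$ give \eqref{noether}.
\end{proof}

For $\varepsilon,\delta>0$ choose a nondecreasing $C^1$ function $\theta$ with
$\theta=0$ on $[0,\varepsilon]$ and $\theta=1$ on $[2\varepsilon,\infty)$. Let
$\eta=\eta(x_1)$ equal $0$ for $x_1\le\mu+\delta$, equal $1$ for
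$x_1\ge\mu+2\delta$, and be affine in between. Then $\psi=\eta\,\theta(v)$ is
admissible in Lemma~\ref{transl} for both choices of $v$.

\begin{lemma}\label{flux}
$\displaystyle\limsup_{\varepsilon\to0}\ \limsup_{\delta\to0}\
J(w,\eta\,\theta(w))\le0$.
\end{lemma}

\begin{proof}
Set
\begin{gather*}
Q(p):=G(p)-p_1A_1(p),\qquad P(t):=\int_0^t(g(t)-g(s))\,ds,\\
\Phi(x,c):=f(|x|,c)\theta(c)-P(\lambda(|x|))\theta'(c).
\end{gather*}
The function $Q$ is even in $p_1$. The function $P$ is continuous and
nondecreasing, and $P(|p|)=A(p)\cdot p-G(p)$. Hence $\Phi$ satisfies the
assumptions of Lemma~\ref{weight}. The chain rule gives, for $v=u$ and $v=w$,
\begin{align*}
J(v,\eta\,\theta(v))={}&\int_H\eta'\,\theta(v)Q(\nabla v)\,dx
+\int_H\eta\,\Phi(x,v)\,\partial_1v\,dx\\
&+\int_H\eta\,\big[P(\lambda(|x|))-P(|\nabla v|)\big]
\theta'(v)\,\partial_1v\,dx\\
=:{}&J_1(v)+J_2(v)+J_3(v).
\end{align*}
By \eqref{noether}, $J(w,\eta\,\theta(w))=\sum_i(J_i(w)-J_i(u))$. We estimate
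the three differences.

The function $Z=\theta(u)Q(\nabla u)$ is continuous and has compact support in
$\Omega$. By Lemma~\ref{super}(i), for a.e.\ $x\in H$ we have
$\theta(w)Q(\nabla w)=Z(z)$ at $x$, where $z$ minimizes $u$ on $I(x)$. (Both
sides vanish if $x\notin D$.) Now $\eta'=1/\delta$ on a slab of width $\delta$,
in which $|z-x|\le4\delta$, and $\eta'=0$ elsewhere. Since $Z$ is uniformly
continuous and $\Omega$ is bounded, $J_1(w)-J_1(u)\to0$ as $\delta\to0$.

By Lemma~\ref{weight}, $\lim_{\delta\to0}(J_2(w)-J_2(u))\le0$.

Let $\omega(\varepsilon)$ be the supremum of
$|P(\lambda(|x|))-P(|\nabla u(x)|)|$ over $\{0<u\le2\varepsilon\}$. By
\eqref{bc2}, $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. At a.e.\ point $x$
with $\theta'(w(x))\ne0$, and with $z$ as above, we have
$0<u(z)\le2\varepsilon$ and $|z|\le|x|$. Hence
\[
P(|\nabla w(x)|)=P(|\nabla u(z)|)\le P(\lambda(|z|))+\omega(\varepsilon)
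\le P(\lambda(|x|))+\omega(\varepsilon).
\]
As $\partial_1w\le0$, it follows that
\[
J_3(w)-J_3(u)\le\omega(\varepsilon)
\int_H\big(|\partial_1\theta(w)|+|\partial_1\theta(u)|\big)\,dx
\le2\omega(\varepsilon)\int_\Omega\theta'(u)|\nabla u|\,dx .
\]
The second inequality holds because, on each half-line parallel to $e_1$, the
functions $\theta(w)$ and $\theta(u)$ go from the same initial value to $0$, and
$\theta(w)$ is monotone.

It remains to bound the last integral. For small $\varepsilon$, \eqref{bc2}
gives $|\nabla u|\ge\lambda(0)/2$ wherever $\theta'(u)\ne0$. So
$L(u,\theta(u))=0$ yields
\[
g\big(\lambda(0)/2\big)\int_\Omega\theta'(u)|\nabla u|\,dx
\le\int_\Omega f(|x|,u)\theta(u)\,dx\le|\Omega|\sup|f| .\qedhere
\]
\end{proof}

\begin{lemma}\label{chord}
Let $a\ne b$ and $u(a)=u(b)=c>0$, and suppose that $u>c$ on the open segment
between $a$ and $b$. Then, with $e=(b-a)/|b-a|$,
\begin{equation}\label{refl}
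\nabla u(b)=\nabla u(a)-2\,(\nabla u(a)\cdot e)\,e .
\end{equation}
\end{lemma}

\begin{proof}
By Sard's theorem, the restriction of $u$ to the segment has regular values
$c_j\downarrow c$. The component of $\{u>c_j\}$ in the segment which contains
the midpoint has endpoints tending to $a$ and $b$. Since $\nabla u$ is
continuous, we may therefore assume $\nabla u(a)\cdot e>0>\nabla u(b)\cdot e$.

The claim is symmetric in $a$ and $b$, and the problem is invariant under
orthogonal maps. So we may also assume that $e=e_1$ and
$\mu:=(a_1+b_1)/2\ge0$. Define $w$ with this $\mu$ and put
$\tilde u=u\circ\sigma$. Then $a=\sigma b$ and $b\in D$, and \eqref{refl} says
that $p:=\nabla u(b)$ equals $q:=\nabla\tilde u(b)$.

The function $u$ increases in $x_1$ near $a$ and decreases near $b$, while on
the remaining compact part of $I(b)$ its minimum exceeds $c$. Hence there are a
ball $V\subset D$ centred at $b$ and a number $\kappa>0$ such that
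\[
w=\min\{u,\tilde u\},\qquad
\partial_1u\le-\kappa,\qquad\partial_1\tilde u\le-\kappa\qquad\text{in }V .
\]
Let $\zeta\in C_c^\infty(V)$ with $|\zeta|\le\kappa$. For small $\varepsilon$
and $\delta$, the function $\psi=\eta\,\theta(w)$ equals $1$ on
$\operatorname{supp}\zeta$. For small $h>0$ we have $w_h-w\ge\kappa h$ on
$\operatorname{supp}\zeta$ and $w_h-w\ge0$ on $\operatorname{supp}\psi$. Thus
$h\zeta\le\psi(w_h-w)$, and Lemmas~\ref{super}(ii) and \ref{transl} give
\[
hL(w,\zeta)\le L\big(w,\psi(w_h-w)\big)\le hJ(w,\psi)+o(h).
\]
So $L(w,\zeta)\le J(w,\psi)$, and Lemma~\ref{flux} shows that
$L(w,\zeta)\le0$. The same applies to $-\zeta$. By linearity,
$L(w,\zeta)=0$ for all $\zeta\in C_c^\infty(V)$.

Suppose that $p\ne q$, and let $n=(p-q)/|p-q|$. Choose
$\varphi\in C_c^\infty(\R^N)$ with $\varphi\ge0$ and $\varphi(0)>0$. Taking
$\zeta(x)=\varphi((x-b)/r)$ with $r>0$ small, we get
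\[
\int A(\nabla w(b+ry))\cdot\nabla\varphi(y)\,dy=O(r).
\]
As $r\to0$, $\nabla w(b+ry)$ tends to $p$ if $n\cdot y<0$ and to $q$ if
$n\cdot y>0$. Passing to the limit and integrating by parts in the two
half-spaces, we obtain
$(A(p)-A(q))\cdot n\,\int_{\{n\cdot y=0\}}\varphi=0$. This contradicts
\eqref{mono}.
\end{proof}

The equation is not needed any more. Call an open ball $B$ {\sl regular} if
$u$ equals a constant $c>0$ on $\partial B$, $u>c$ in $B$, and $\nabla u\ne0$ on
$\partial B$. Such a ball is a component of $\{u>c\}$, and at $x\in\partial B$
the vector $\nabla u(x)$ points along the inner normal. Two regular balls with a
common boundary point are therefore intersecting components of the same set, and
so they coincide.

\begin{lemma}\label{ball}
Every $a\in\Omega$ with $\nabla u(a)\ne0$ lies on the boundary of a regular
ball.
\end{lemma}

\begin{proof}
Let $p=\nabla u(a)$ and $c=u(a)$. For a unit vector $e$ with $p\cdot e>0$, let
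$\tau(e)$ be the first $s>0$ with $u(a+se)=c$, and put $b=a+\tau(e)e$. By
Lemma~\ref{chord}, $\nabla u(b)=p-2(p\cdot e)e$. Thus
$\nabla u(b)\cdot e=-p\cdot e<0$. The segment is transversal to $\{u=c\}$ at
both ends and $u>c$ in between, so $\tau$ is $C^1$ by the implicit function
theorem. Differentiating $u(a+\tau e)=c$ along a curve of unit vectors $e$ gives
\[
0=\nabla u(b)\cdot(\dot\tau e+\tau\dot e)
=-\dot\tau\,(p\cdot e)+\tau\,(p\cdot\dot e).
\]
Hence $\tau(e)/(p\cdot e)$ is constant on the hemisphere $\{p\cdot e>0\}$. Write
this constant as $2R/|p|$. The open segments from $a$ to $b$ then fill the ball
$B=B_R(a+Rp/|p|)$, and their endpoints fill $\partial B$. Since
$|\nabla u(b)|=|p|$, this ball is regular.
\end{proof}

\begin{lemma}\label{open}
For each $y\in\Omega$, the set
$\mathcal R(y)=\{R>0:\ B_R(y)\text{ is regular}\}$ is open.
\end{lemma}

\begin{proof}
Let $R\in\mathcal R(y)$, let $c_0$ be the value of $u$ on $\partial B_R(y)$, and
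put $\rho=|x-y|$. Choose $d\in(0,R)$ so that the shell $R-d\le\rho\le R+d$ lies
in $\Omega$ and $\partial u/\partial\rho<0$ in it. Consider the levels $c$ with
\[
\max_{\rho=R+d}u<c<\min_{\rho\le R-d}u .
\]
They form an open interval containing $c_0$. For each unit vector $\xi$ there is
a unique $r(\xi,c)\in(R-d,R+d)$ with $u(y+r(\xi,c)\xi)=c$, and
$\partial r/\partial c=(\partial u/\partial\rho)^{-1}<0$. The star-shaped set
\[
E_c=\{u>c\}\cap B_{R+d}(y)=\{y+s\xi:\ |\xi|=1,\ 0\le s<r(\xi,c)\}
\]
is a component of $\{u>c\}$. The regular ball which Lemma~\ref{ball} provides at
a point $y+r(\xi,c)\xi$ is also such a component, and it contains $y+s\xi$ for
$s$ slightly less than $r(\xi,c)$. So $E_c$ is a regular ball.

By Lemma~\ref{chord}, $\partial u/\partial\rho$ has the same value at the two
ends of each chord of $E_c$ through $y$. Hence $r(\xi,c)-r(-\xi,c)$ does not
depend on $c$, and it vanishes at $c=c_0$. So the ball $E_c$ is symmetric about
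$y$, and $y$ is its centre. Its radius is continuous and strictly decreasing in
$c$, and therefore takes all values near $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
To each $y\in\Omega$ and each component $(r,R)$ of $\mathcal R(y)$ we associate
the annulus $C=\{r<|x-y|<R\}$. In $C$ the function $u$ is radial about $y$ and
$\partial u/\partial\rho<0$. If $|x-y|\le r<s<R$, then $u(x)$ exceeds the value
of $u$ on $\partial B_s(y)$. Letting $s\downarrow r$ gives the last inequality
of the theorem.

By Lemma~\ref{ball}, these annuli cover $\{x\in\Omega:\nabla u(x)\ne0\}$. Two of
them which meet are equal, because the regular ball through a common point is
unique. Being open and disjoint, they are at most countably many. This is the
required decomposition.

Finally, by \eqref{bc2} there is $\varepsilon>0$ such that $\nabla u\ne0$ in the
nonempty set $\{0<u<\varepsilon\}$. Take one of the annuli $C=\{r<|x-y|<R\}$
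which meets this set. By continuity and radial monotonicity, $u$ equals a
constant $c\in[0,\varepsilon)$ on $\partial B_R(y)$. Since the balls $B_s(y)$,
$r<s<R$, are regular, $u>c$ in $B_R(y)$. If $c>0$, then $B_R(y)$ is regular.
This is impossible, as $R$ is an endpoint of a component of the open set
$\mathcal R(y)$. So $c=0$. Thus $B_R(y)\subset\Omega$ and
$\partial B_R(y)\cap\Omega=\emptyset$. Since $\Omega$ is connected,
$\Omega=B_R(y)$.
\end{proof}

\begin{remark}
The annuli need not be concentric; see the examples for the $p$-Laplacian in
\cite{Br00} and \cite{CWZ}. Conditions on $f$ under which the conclusion of
Theorem~\ref{main} improves to radial symmetry are given in
\cite[Theorem 2]{Br16}.
\end{remark}

\end{document}
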